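\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Partial Derivatives of Totally Multilinear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider forms of degree $d$ in which precisely the squarefree monomials occur. Pratt, and later Brand and Pratt, asked how small the space of partial derivatives of such a form can be. The published bounds are $2^d$ and $O(2.6^d)$, the latter coming from Hankel determinants. We prove that in characteristic zero, and in sufficiently many variables, the dimension is at least $0.685\cdot 2.55^d$. Moreover, we determine the minimum exactly for $d\le 13$, and in every degree for real stable forms and for rank one determinantal forms. In each of these cases it is attained by a Hankel determinant.
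\end{abstract}
\maketitle

\section{Introduction}

The dimension of the space of partial derivatives is one of the basic measures of the complexity of a polynomial (see, for example, \cite{NW, AF}). A form of degree $d$ in $n$ variables is called \emph{totally multilinear} if the monomials occurring in it are exactly the squarefree monomials of degree $d$. Such forms can be used to detect multilinear monomials, a task that underlies many parameterized algorithms \cite{KW, BDH, P, BP}, and the cost of doing so is governed by their spaces of partial derivatives. Pratt \cite[Question 73]{P} and Brand and Pratt \cite[Question 1]{BP} asked for the least dimension $B(d,n)$ of this space when the coefficients are positive real numbers. The published lower bound is $2^d$, which comes from a single monomial. On the other side, Hankel determinants show that $B(d,n)=O(2.6^d)$, independently of $n$ \cite{P, BP}. In characteristic two there are constructions of size about $2^d$ \cite{P}. We show here that in characteristic zero the answer, for large $n$, lies at or near the other end of this range. Our main results are the lower bound $0.685\cdot 2.55^d$ together with the exact minimum for $d\le 13$ (Theorem \ref{thm:main}), and the exact minimum in every degree among real stable forms and among rank one determinantal forms (Theorems \ref{thm:stable} and \ref{thm:det}). As a consequence, we improve exponentially Pratt's lower bound for the Waring rank of totally multilinear forms (Corollary \ref{cor:waring}). We do not determine $B(d,n)$ for $d\ge 14$; there, the base of the exponential growth for large $n$ is only confined to the interval $[2.55,\, 2.599]$.

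The proofs replace a totally multilinear form by a power series $e(z)$ with $e(z)^2=0$ and expand products of this series at a generic point. The relation $e(z)^2=0$ is familiar from the work of Stoyanovsky and Feigin \cite{SF}, and the idea of recording how a symmetric function vanishes when several of its variables collide is the ``pattern of zeros'' of Wen and Wang \cite{WW}. We also rely on a recent theorem of Raicu, Sam, Weyman and Yang \cite{RSWY} on powers of binary forms.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $K$ is a field of characteristic zero and algebras are commutative with identity. For a form $f\in K[x_1,\dots,x_n]$ of degree $d\ge 1$, let $\Diff(f)$ be the space spanned by the partial derivatives of $f$ of all orders, $f$ included. The \emph{apolar algebra} of $f$ is the graded algebra
$$
A=K[\partial_1,\dots,\partial_n]/\{D : Df=0\}=A_0\oplus\dots\oplus A_d .
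$$
Thus $\dim A=\dim\Diff(f)$, and $D\mapsto Df$ gives an isomorphism $\int: A_d\to K$. Let $y_i$ be the class of $\partial_i$. If $f$ is totally multilinear, then
\begin{equation}\label{eq:yi}
y_i^2=0 \ \text{ for all } i \quad\text{and}\quad y_{i_1}\cdots y_{i_d}\ne 0 \ \text{ for } 1\le i_1<\dots<i_d\le n .
\end{equation}

Our results are stated in terms of the following numbers.

\begin{definition}
For integers $0\le p\le q$ and $d\ge 0$, we set
$$
h(p,q)=h(q,p)=\binom{2q+p}{p} \quad\text{and}\quad T(d)=\sum_{p=0}^d h(p,d-p).
$$
\end{definition}

These numbers are ranks attached to the square of $\Delta_s=\prod_{1\le i<j\le s}(z_j-z_i)$. To explain this, let $S=\Q[\varepsilon_0,\varepsilon_1,\dots]$. The monomial $\varepsilon_{i_1}\cdots\varepsilon_{i_s}$ has \emph{degree} $s$ and \emph{weight} $i_1+\dots+i_s$. We write $S_s$ for the part of degree $s$, and we call an element \emph{bihomogeneous} if all its monomials have the same degree and the same weight. Define a linear form $\lambda_s$ on $S_s$ by
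$$
\lambda_s(\varepsilon_{i_1}\cdots\varepsilon_{i_s})=\text{the coefficient of } z_1^{i_1}\cdots z_s^{i_s} \text{ in } \Delta_s^2 .
$$
It vanishes in all weights other than $s(s-1)$. The ranks in question were studied in connection with Laughlin states in \cite{GEA}. They can be read off from the following result \cite[Thm. 1.4]{RSWY}.

\begin{theorem}[Raicu--Sam--Weyman--Yang]\label{thm:RSWY}
Let $a,b\ge 1$. A homogeneous polynomial of degree at most $b$ on the space of complex binary forms of degree $ab$ that vanishes at the $a$-th powers of all binary forms of degree $b$ is zero.
\end{theorem}

\begin{lemma}\label{lem:rank}
The pairing $(x,y)\mapsto\lambda_{p+q}(xy)$ on $S_p\times S_q$ has rank $h(p,q)$.
\end{lemma}
\begin{proof}
We may assume that $1\le p\le q$. The rank is the dimension of the span of the polynomials $b\mapsto\Delta_{p+q}(a,b)^2$ on $\CC^q$, as $a$ varies over $\CC^p$. Put $g_b(z)=\prod_{j}(z-b_j)$. Since
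$$
\Delta_{p+q}(a,b)^2=\Delta_p(a)^2\,\Delta_q(b)^2\prod_{i=1}^p g_b(a_i)^2 ,
$$
this is also the dimension of the span of the polynomials $b\mapsto\prod_i g_b(a_i)^2$. Let $W$ be the space of polynomials in $z$ of degree at most $2q$. Evaluations at points span the dual of $W$, and so their $p$-fold products span the space of forms of degree $p$ on $W$. This space has dimension $\binom{2q+p}{p}$. A form of degree $p$ that vanishes at all $g_b^2$ vanishes at all squares, by homogeneity and continuity, and is therefore zero by Theorem \ref{thm:RSWY}.
\end{proof}

Since the pairing respects weights, we can choose dual bases one weight at a time. In this way we fix, for every $s\ge0$, a list of $T(s)$ pairs $(x_i,x_i')$ of bihomogeneous elements of $S$ such that
\begin{equation}\label{eq:dual}
\begin{gathered}
\deg x_i+\deg x_i'=s, \qquad \wt x_i+\wt x_i'=s(s-1), \\
\lambda_s(x_ix_j')=\delta_{ij} \quad\text{whenever } \deg x_i=\deg x_j .
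\end{gathered}
\end{equation}
We refer to these as the \emph{dual pairs of order $s$}.

\begin{example}
The only dual pair of order $0$ is $(1,1)$. For $s=2$ we have $\Delta_2^2=z_1^2-2z_1z_2+z_2^2$ and $T(2)=5$, and we may take the pairs
$$
(1,\varepsilon_0\varepsilon_2),\quad (\varepsilon_0,\varepsilon_2),\quad (\varepsilon_1,-\tfrac12\varepsilon_1),\quad (\varepsilon_2,\varepsilon_0),\quad (\varepsilon_0\varepsilon_2,1).
$$
\end{example}

The next lemma is the upper bound of \cite{P, BP}, in the form in which we need it.

\begin{lemma}\label{lem:hankel}
Let $n\ge d$ and let $a_1,\dots,a_n\in K$ be distinct. Then the Hankel determinant
$$
H=\det\Big(\sum_{i=1}^n a_i^{j+k}x_i\Big)_{0\le j,k<d}
$$
is totally multilinear, and $\dim\Diff(H)\le T(d)$.
\end{lemma}
\begin{proof}
By the Cauchy--Binet formula, $H=\sum_I\Delta_d(a_I)^2\prod_{i\in I}x_i$, where $I$ runs over the $d$-subsets of $\{1,\dots,n\}$ and $a_I=(a_i)_{i\in I}$. If $\#I=p$ and $\#J=d-p$, then the coefficient of $\prod_{j\in J}x_j$ in $(\prod_{i\in I}\partial_i)H$ is $\Delta_d(a_I,a_J)^2$. This is true also when $I$ and $J$ meet, since both are then zero. By Lemma \ref{lem:rank}, the matrix of these coefficients has rank at most $h(p,d-p)$.
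\end{proof}

Note that for real $a_i$ the coefficients of $H$ are positive. It remains to record the size of $T(d)$. Its first values are as follows.
$$
\begin{array}{c|cccccccccc}
d&0&1&2&3&4&5&6&7&8&9\\ \hline
T(d)&1&2&5&12&31&76&198&490&1281&3188
\end{array}
$$
$$
\begin{array}{c|cccccccc}
d&10&11&12&13&14&15&16&17\\ \hline
T(d)&8349&20858&54680&136994&359362&902332&2367983&5956460
\end{array}
$$

\begin{lemma}\label{lem:size}
Let $\rho=\sqrt{27/4}=2.598\ldots$ Then
$$
0.685\cdot 2.55^d\le T(d)\le 14\,\rho^d \quad\text{for all } d\ge 0 .
$$
\end{lemma}
\begin{proof}
Let $p\le q$ and $p+q=d$. The binomial theorem gives
$$
h(p,q)\le 3^p(3/2)^{2q}=\rho^d(\sqrt3/2)^{q-p},
$$
and the upper bound follows by summing a geometric series.

For $d\le 15$ the lower bound is checked from the table; the least value of $T(d)/2.55^d$ in this range is $0.698\ldots$, at $d=7$. For larger $d$, put $r=p+2q+2$. By the inequality of arithmetic and geometric means,
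$$
\frac{h(p+1,q+1)}{h(p,q)}=\frac{(r+1)r(r-1)}{(p+1)(2q+1)(2q+2)}\ge\frac{27}{4}\cdot\frac{r(r^2-1)}{(r+\frac12)^3}\ge\frac{27}{4}\Big(1-\frac{3}{2r}\Big).
$$
Since $2r\ge 3(d+1)$, we obtain for $d\ge1$ that
$$
T(d+2)\ge\rho^2\,\frac{d}{d+1}\,T(d)\ge\rho^2\sqrt{\frac{d-1}{d+1}}\;T(d).
$$
Thus $c_d=T(d)\sqrt{d-1}/\rho^d$ satisfies $c_{d+2}\ge c_d$. The table shows that $c_{16}$ and $c_{17}$ exceed $2.12$, and hence $c_d>2.12$ for all $d\ge16$. Let $\kappa=\log(\rho/2.55)=0.01867\ldots$ Using $\exp(x)\ge x\exp(1)$ with $x=2\kappa(d-1)$, we conclude that
$$
\frac{T(d)}{2.55^d}>2.12\,\frac{\exp(\kappa d)}{\sqrt{d-1}}\ge 2.12\,\exp(\kappa)\sqrt{2\kappa\exp(1)}>2.12\cdot0.324>0.685 . \qedhere
$$
\end{proof}

\section{Square-zero series}
\label{sec:series}

In this section we show that for large $n$ the elements $y_1,\dots,y_n$ in \eqref{eq:yi} can be replaced by a single power series.

\begin{definition}
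A \emph{system of degree $d$} over $K$ consists of a finite-dimensional graded $K$-algebra $R=R_0\oplus\dots\oplus R_d$, with $R_0=K$ and $R_d\ne0$, and a series $e(z)=\sum_{i\ge0}e_iz^i\in R_1[[z]]$ such that
$$
e(z)^2=0 \quad\text{and}\quad e_0,e_1,\dots \text{ generate } R .
$$
The system is \emph{level} if $xR_{d-s}\ne0$ for every nonzero $x\in R_s$, $0\le s\le d$. We denote by $b(d)$ the least dimension of a system of degree $d$ over a field of characteristic zero.
\end{definition}

\begin{example}\label{exa:model}
Divide $S$ by the ideal consisting of everything of degree greater than $d$ and of the kernels of the pairings $\lambda_d(xy)$. Let $e_i$ be the class of $\varepsilon_i$. Since $\Delta_d$ vanishes for $z_1=z_2$ when $d\ge2$, we have $e(z)^2=0$. By Lemma \ref{lem:rank}, this is a system of dimension $T(d)$. Hence $b(d)\le T(d)$.
\end{example}

In any system of degree $d$, the elements $x\in R_s$ with $xR_{d-s}=0$, for $0\le s\le d$, span an ideal. The quotient by this ideal is a level system of degree $d$, which we call the \emph{level quotient}. If $R$ is level and $0\ne x\in R_s$, then $R/\ann(x)$ is a system of degree $d-s$. Consequently,
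\begin{equation}\label{eq:ideal}
\dim xR\ge b(d-s).
\end{equation}

\begin{lemma}\label{lem:arc}
Let $V$ be a finite-dimensional $K$-vector space and $g\in V[[t_1,\dots,t_k]]$. For all large $M$, the coefficients of $g(z,z^M,\dots,z^{M^{k-1}})$ span the same subspace of $V$ as the coefficients of $g$.
\end{lemma}
\begin{proof}
Order monomials lexicographically, with $t_k$ as the most significant variable. Write $g=\sum_j g_jv_j$, where the $v_j$ form a basis of the span of the coefficients. The series $g_j$ are linearly independent, and after a change of basis we may assume that their least monomials $m_j$ are distinct. Suppose $M$ exceeds all exponents in the $m_j$. The substitution then sends the $m_j$ to distinct powers of $z$, and it sends each monomial greater than $m_j$ to a higher power of $z$ than $m_j$. So the substituted series $g_j$ have distinct finite orders and remain linearly independent.
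\end{proof}

We shall use B\'ezout's inequality in the following form: over an algebraically closed field, an affine algebraic set defined by $m$ polynomials of degree at most $2$ has at most $2^m$ irreducible components (see \cite[Ex. 8.3.1]{Fulton}).

\begin{proposition}\label{prop:reduction}
Let $d\ge1$ and let $A$ be a $K$-algebra with elements $y_1,\dots,y_n$ satisfying \eqref{eq:yi}. If $n\ge d\,2^{T(d)}$, then $\dim A\ge b(d)$.
\end{proposition}
\begin{proof}
We may assume that $K$ is algebraically closed and, by Example \ref{exa:model}, that $m=\dim A<T(d)$. The set $Z=\{y\in A : y^2=0\}$ is defined by $m$ quadrics, and so it has at most $2^m$ irreducible components. Hence some component $Y$ contains $y_i$ for $d$ different indices $i$.

Choose a smooth point of $Y$. The coordinate ring of $Y$ embeds in the completed local ring at that point, which is a power series ring $K[[t_1,\dots,t_k]]$. The inclusion of $Y$ in $A$ thus gives a series $g\in A[[t_1,\dots,t_k]]$ with $g^2=0$ whose coefficients span the linear span of $Y$. By Lemma \ref{lem:arc}, there is a series $e(z)\in A[[z]]$ with the same two properties.

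Let $A'$ be the subalgebra generated by the coefficients of $e(z)$, and let $\mm$ be the ideal of $A'$ that they generate. Then $\mm^d\ne0$ by \eqref{eq:yi}. Also, $\mm$ is nilpotent, because $e(z)^2=0$ forces $e(z)$ to vanish modulo the nilradical of $A'$. It follows that $\mm^d\ne\mm^{d+1}$. Therefore $\bigoplus_{s=0}^d\mm^s/\mm^{s+1}$, with the image of $e(z)$, is a system of degree $d$. Its dimension is at most $\dim A$.
\end{proof}

\section{Expansion at a generic point}
\label{sec:generic}

Let $(R,e)$ be a level system of degree $d\ge1$ over $K$. Extend scalars to $K((\tau))$ and replace $e(z)$ by $e(\tau+z)$, so that the new coefficients are $e_i=e^{(i)}(\tau)/i!$. These span $R_1\otimes K((\tau))$. Indeed, the coordinates of $e(\tau)$ in a basis of $R_1$ are linearly independent over $K$, and hence their Wronskian is nonzero. We have thus obtained a level system of the same degree and dimension. Systems that arise in this way will be called \emph{generic}. In a generic system $e_0\ne0$, and the derivation $D=d/d\tau$ satisfies
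\begin{equation}\label{eq:D}
De_i=(i+1)e_{i+1}.
\end{equation}

For the rest of this section, $(R,e)$ is a generic system of degree $d$. Elements of $S$ are regarded as elements of $R$ by means of $\varepsilon_i\mapsto e_i$. We put
$$
E_0=1 \quad\text{and}\quad E_s=e_0e_2\cdots e_{2s-2} \quad\text{for } s\ge1 .
$$

\begin{lemma}\label{lem:cluster}
Let $x\in S_s$ be bihomogeneous. Then, in $R$,
$$
x=0 \ \text{ if } \wt x<s(s-1) \quad\text{and}\quad x=\lambda_s(x)E_s \ \text{ if } \wt x=s(s-1).
$$
In particular, $E_se_i=0$ for $i<2s$. Moreover, $DE_s=s\,E_{s-1}e_{2s-1}$ for $s\ge1$.
\end{lemma}
\begin{proof}
We may assume $s\ge1$. The series $e(z_1)\cdots e(z_s)$ is symmetric and vanishes when two of the variables coincide. It is therefore divisible by $\Delta_s$, and the quotient, being alternating, is again divisible by $\Delta_s$. So
\begin{equation}\label{eq:cluster}
e(z_1)\cdots e(z_s)=\Delta_s^2\cdot\big(G_0+G_1(z_1+\dots+z_s)+\text{terms of degree at least } 2\big)
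\end{equation}
with $G_0,G_1\in R_s$. The monomial $z_2^2z_3^4\cdots z_s^{2s-2}$ has coefficient $1$ in $\Delta_s^2$, whence $G_0=E_s$. The first assertion follows by comparing terms of degree at most $s(s-1)$ in \eqref{eq:cluster}. The second holds since $E_se_i$ has degree $s+1$ and weight $s(s-1)+i$.

Next, $\Delta_s^2$ has degree $2s-2$ in $z_s$. Comparing the coefficients of the above monomial multiplied by $z_s$, we find $G_1=E_{s-1}e_{2s-1}$. By \eqref{eq:D}, the derivation $D$ acts on the left hand side of \eqref{eq:cluster} as $\sum_i\partial/\partial z_i$, and this operator annihilates $\Delta_s$. Hence $DG_0=sG_1$.
\end{proof}

The dimension of $R$ will be estimated by a triangularity argument of the kind used for the skew version of Bollob\'as' theorem \cite{Frankl}.

\begin{lemma}\label{lem:triangular}
Let $X_1,\dots,X_m,X_1',\dots,X_m'\in R$ satisfy $X_iX_j'=0$ for $i<j$. Then
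$$
\dim R\ge\sum_{j=1}^m\dim X_jX_j'R .
$$
\end{lemma}
\begin{proof}
Let $I_j$ be the ideal generated by $X_1,\dots,X_j$, with $I_0=0$. Multiplication by $X_j'$ annihilates $I_{j-1}$ and maps $I_j/I_{j-1}$ onto $X_jX_j'R$.
\end{proof}

\begin{corollary}\label{cor:full}
If $E_d\ne0$, then $\dim R\ge T(d)$.
\end{corollary}
\begin{proof}
List the dual pairs $(x_i,x_i')$ of order $d$ by decreasing $\deg x_i$, and those of equal degree by increasing $\wt x_i$. Let $i<j$. If $\deg x_i>\deg x_j$, then $x_ix_j'$ has degree greater than $d$ and is zero in $R$. Otherwise it is zero by \eqref{eq:dual} and Lemma \ref{lem:cluster}. Since $x_jx_j'=E_d\ne0$, Lemma \ref{lem:triangular} applies.
\end{proof}

Now suppose that $E_d=0$. Since $E_1=e_0\ne0$, there is then an integer $t$ such that
\begin{equation}\label{eq:t}
1\le t<d, \qquad E_t\ne0 \quad\text{and}\quad E_{t+1}=0 .
\end{equation}
The following lemma shows that the vanishing of $E_{t+1}$ forces certain other products to be nonzero. It is here that the derivation $D$ is used.

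\begin{lemma}\label{lem:break}
Suppose \eqref{eq:t} holds. Let $N$ be the least index with $w=E_te_N\ne0$, and let $F=E_{t-1}e_{2t-1}$. Then $N\ge2t+2$, and
\begin{equation}\label{eq:F}
Fe_i=0 \ \text{ for } i\le N-2, \qquad Fe_{N-1}=-\frac{N}{t}\,w .
\end{equation}
Moreover, there are $u_1,u_2,u_3,u_1',u_2',u_3'\in R_1$, all of which annihilate $E_t$, such that
\begin{equation}\label{eq:three}
E_{t-1}u_au_a'\ne0 \ \text{ for all } a \quad\text{and}\quad E_{t-1}u_au_c'=0 \ \text{ for } a<c .
\end{equation}
\end{lemma}
\begin{proof}
The index $N$ exists because $R$ is level and $t<d$. We have $N>2t$, by Lemma \ref{lem:cluster} and since $E_te_{2t}=E_{t+1}=0$. For $i\le N-1$, we apply $D$ to the equation $E_te_i=0$ and obtain
$$
t\,Fe_i+(i+1)E_te_{i+1}=0 .
$$
This proves \eqref{eq:F}.

Next, take the coefficient of $z^{N+2t-2}$ in $e(z)^2=0$ and multiply it by $E_{t-1}$:
$$
\sum_{i+k=N+2t-2}E_{t-1}e_ie_k=0 .
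$$
The terms with $\min(i,k)<2t-2$ vanish by Lemma \ref{lem:cluster}. The two terms with $\min(i,k)=2t-2$ are equal to $w$. As $N>2t$, there are also two terms with $\min(i,k)=2t-1$, and these are equal to $-(N/t)w$. The remaining terms therefore add up to $2(N/t-1)w$, which is nonzero. So there are $i$ and $k$ with
$$
2t\le i,k\le N-2 \quad\text{and}\quad E_{t-1}e_ie_k\ne0 .
$$
In particular, $N\ge2t+2$. Now put
$$
(u_1,u_1')=(e_{2t-1},e_{N-1}),\qquad (u_2,u_2')=(e_i,e_k),\qquad (u_3,u_3')=(e_{N-1},e_{2t-1}).
$$
All the indices are less than $N$, so these elements annihilate $E_t$. The products $E_{t-1}u_au_a'$ are nonzero by \eqref{eq:F} and the choice of $i$ and $k$. The products with $a<c$ are $Fe_k$, $Fe_{2t-1}$ and $Fe_i$, and they vanish by \eqref{eq:F}.
\end{proof}

We can now bound the dimension of $R$ in terms of systems of lower degree.

\begin{proposition}\label{prop:recursion}
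If \eqref{eq:t} holds, then
$$
\dim R\ge T(t)\,b(d-t)+3\,T(t-1)\,b(d-t-1).
$$
\end{proposition}
\begin{proof}
For bihomogeneous $x\in S$, put $\Phi(x)=\wt x-(2t-2)\deg x$, and let $\mu=-t(t-1)$. If $x$ has degree $s$, then
$$
\Phi(x)-\mu=\big(\wt x-s(s-1)\big)+(s-t)(s-t+1).
$$
The last product is nonnegative, and it is zero only for $s=t-1$ and $s=t$. Thus Lemma \ref{lem:cluster} gives the following rules in $R$.
\begin{enumerate}
\item[(i)] If $\Phi(x)<\mu$, then $x=0$.
\item[(ii)] If $\Phi(x)=\mu$, then $x=\lambda_s(x)E_s$ when $s\in\{t-1,t\}$, and $x=0$ otherwise.
\end{enumerate}

Consider two kinds of pairs $(X,X')$ of elements of $R$. Those of the first kind are the dual pairs $(x,x')$ of order $t$. Those of the second kind are the pairs $(xu_a,x'u_a')$, where $(x,x')$ is a dual pair of order $t-1$, where $1\le a\le3$, and where $u_a,u_a'$ are as in Lemma \ref{lem:break}. In either case we call $(x,x')$ the \emph{core} of the pair. Every core satisfies $\Phi(x)+\Phi(x')=\mu$. Put $\delta=\deg x'-\deg x$. The parity of $\delta$ determines the kind of the pair.

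List all the pairs by increasing $\Phi(x)$. Break ties by increasing $\delta$, then by the position of the core among the dual pairs of its order, and finally by increasing $a$. Let $(X_i,X_i')$ be the $i$-th pair in this list, and let $(x_i,x_i')$, $s_i$ and $\delta_i$ be its core, the order of its core, and its value of $\delta$. We claim that $X_iX_j'=0$ for $i<j$.

\smallskip

{\bf Case 1:} $\Phi(x_i)<\Phi(x_j)$. Here $\Phi(x_ix_j')<\mu$, and so $x_ix_j'=0$ by (i).

\smallskip

{\bf Case 2:} $\Phi(x_i)=\Phi(x_j)$ and $\delta_i<\delta_j$. Here $\Phi(x_ix_j')=\mu$ and
$$
2\deg(x_ix_j')=(s_i-\delta_i)+(s_j+\delta_j)>s_i+s_j .
$$
If both pairs are of the first kind, then $\deg(x_ix_j')>t$, and $x_ix_j'=0$ by (ii). Otherwise we still have $\deg(x_ix_j')\ge t$, so that $x_ix_j'$ is a scalar multiple of $E_t$ by (ii). In this event $X_iX_j'$ contains in addition a factor $u_a$ or $u_a'$, which annihilates $E_t$.

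\smallskip

{\bf Case 3:} $\Phi(x_i)=\Phi(x_j)$ and $\delta_i=\delta_j$. The two cores now have the same order $s$, and $\deg x_i=\deg x_j$. By (ii), $x_ix_j'=\lambda_s(x_ix_j')E_s$. If the cores are different, this is zero by \eqref{eq:dual}. If they are the same, then both pairs are of the second kind and $X_iX_j'=E_{t-1}u_au_c'$ with $a<c$. This is zero by \eqref{eq:three}.

\smallskip

The claim is proved. For each of the $T(t)$ pairs of the first kind, $XX'=E_t$ is a nonzero element of degree $t$. For each of the $3T(t-1)$ pairs of the second kind, $XX'=E_{t-1}u_au_a'$ is a nonzero element of degree $t+1$. The proposition now follows from Lemma \ref{lem:triangular} and \eqref{eq:ideal}.
\end{proof}

\section{The lower bound}
\label{sec:lower}

Passing to the level quotient and then to the generic system preserves the degree of a system and does not increase its dimension. So Corollary \ref{cor:full} and Proposition \ref{prop:recursion} show that for every $d\ge1$, either $b(d)\ge T(d)$ or
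\begin{equation}\label{eq:rec}
b(d)\ge T(t)\,b(d-t)+3\,T(t-1)\,b(d-t-1) \quad\text{for some } t \text{ with } 1\le t<d .
\end{equation}
It remains to solve this recursion.

\begin{lemma}\label{lem:solve}
We have $b(d)\ge0.685\cdot2.55^d$ for all $d\ge0$, and $b(d)=T(d)$ for $d\le13$.
\end{lemma}
\begin{proof}
Both assertions are proved by induction on $d$, starting from $b(0)=1$. Put $\gamma=0.685$ and $\beta=2.55$. If $b(d)\ge T(d)$, then they follow from Lemma \ref{lem:size} and Example \ref{exa:model}. So suppose \eqref{eq:rec} holds. By Lemma \ref{lem:size} and the induction hypothesis,
$$
b(d)\ge\gamma^2\beta^d+3\gamma^2\beta^{d-2}=\gamma\big(1+3\beta^{-2}\big)\cdot\gamma\beta^d .
$$
Since $\gamma(1+3\beta^{-2})=1.001\ldots$, the first assertion follows. If $d\le13$, then the induction hypothesis also gives $b(d)\ge U(d)$, where
$$
U(d)=\min_{1\le t<d}\big(T(t)\,T(d-t)+3\,T(t-1)\,T(d-t-1)\big).
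$$
From the table in Section \ref{sec:prelim} one computes the following values.
$$
\begin{array}{c|cccccccccccc}
d&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
U(d)&7&16&37&90&219&552&1377&3472&8659&22116&55654&142164
\end{array}
$$
In each case $U(d)>T(d)$, which proves the second assertion.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $n\ge d\,2^{T(d)}$, and let $f$ be a totally multilinear form of degree $d$ in $n$ variables over a field of characteristic zero. Then
$$
\dim\Diff(f)\ge0.685\cdot2.55^d ,
$$
and $\dim\Diff(f)\ge T(d)$ if $d\le13$. The same bounds hold for the dimension of any commutative algebra over such a field that has elements $y_1,\dots,y_n$ satisfying \eqref{eq:yi}. In particular, for these $n$,
$$
0.685\cdot2.55^d\le B(d,n)\le14\,(27/4)^{d/2}, \quad\text{and}\quad B(d,n)=T(d) \ \text{ if } d\le13 .
$$
\end{theorem}
\begin{proof}
The bounds for algebras follow from Proposition \ref{prop:reduction} and Lemma \ref{lem:solve}, and those for forms are obtained by applying them to the apolar algebra. The upper bounds for $B(d,n)$ are given by Lemmas \ref{lem:hankel} and \ref{lem:size}.
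\end{proof}

\begin{remark}\label{rem:fourteen}
The argument for the exact value stops at $d=14$, where the choice $t=7$ in the definition of $U(d)$ gives $357712$, while $T(14)=359362$. We know of no totally multilinear form in many variables with $\dim\Diff(f)<T(d)$. Whether $b(d)=T(d)$ for all $d$ remains open.
\end{remark}

\section{Stable and determinantal forms}
\label{sec:special}

For two natural classes of forms, the alternative \eqref{eq:t} can be excluded altogether, and we obtain the exact minimum in every degree. The Hankel determinant of Lemma \ref{lem:hankel} is of the second class, and for real $a_i$ it is also of the first.

Recall that a real form $f$ is \emph{stable} if it has no zero whose coordinates all have positive imaginary part. Let $\mathbf 1=(1,\dots,1)$. For stable $f$ we have $f(\mathbf 1)\ne0$, and the polynomial $s\mapsto f(s\mathbf 1-v)$ has only real roots for every $v\in\RR^n$. Let $C$ be the set of all $v$ for which these roots are nonnegative. We use the following consequence of G{\aa}rding's theory \cite{Garding}: if $f(\mathbf 1)>0$ and $v_1,\dots,v_{d-2}\in C$, then the quadratic form $\partial_{v_1}\cdots\partial_{v_{d-2}}f$ has at most one positive eigenvalue.

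Let us say that a real symmetric bilinear form has \emph{index at most one} if it has at most one positive eigenvalue or at most one negative eigenvalue. This property is preserved under scalar multiples, restrictions and limits.

\begin{lemma}\label{lem:index}
Let $A$ be the apolar algebra of a real stable form of degree $d\ge2$, and let $\eta_1,\dots,\eta_{d-2}\in A_1$ have square zero. Then the form $(a,a')\mapsto\int aa'\eta_1\cdots\eta_{d-2}$ on $A_1$ has index at most one.
\end{lemma}
\begin{proof}
We may assume that $f(\mathbf 1)>0$. If $\partial_v^2f=0$, then
$$
f(s\mathbf 1-v)=s^df(\mathbf 1)-s^{d-1}(\partial_vf)(\mathbf 1).
$$
This has at most one nonzero root, and so $v\in C$ or $-v\in C$. Thus each $\eta_i$ is, up to sign, the class of some $\partial_{v_i}$ with $v_i\in C$, and G{\aa}rding's result applies.
\end{proof}

\begin{theorem}\label{thm:stable}
For every $d\ge1$ there is an integer $n_0$ such that, for $n\ge n_0$, the minimum of $\dim\Diff(f)$ over all real stable totally multilinear forms $f$ of degree $d$ in $n$ variables is $T(d)$.
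\end{theorem}
\begin{proof}
In view of Lemma \ref{lem:hankel}, only the lower bound is needed, and we may assume $d\ge2$. Suppose the apolar algebra $A$ of $f$ has dimension less than $T(d)$. The set $Z=\{y\in A_1 : y^2=0\}$ is then the zero set of a real polynomial of degree at most $4$ in fewer than $T(d)$ variables. Take a cylindrical decomposition into analytic cells of the universal family of such zero sets (see \cite[Ch. 2 and 9]{BCR}). Passing to a fibre, we see that $Z$ is a union of connected real analytic manifolds whose number is bounded in terms of $d$. So for large $n$, one of them, say $Y$, contains $y_i$ for $d$ different indices $i$. By the identity theorem, the Taylor coefficients of a local parametrization of $Y$ span the linear span of $Y$. Lemma \ref{lem:arc} now yields a convergent series $e(z)\in A_1[[z]]$ with $e(z)^2=0$ whose coefficients span this same space. They generate a subalgebra of $A$ that is a system of degree $d$. Let $R$ be its level quotient. Note that $R_d=A_d$, so that $\int$ is defined on $R_d$.

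By Corollary \ref{cor:full}, we have $E_d=0$ in the associated generic system. Choose $t$ as in \eqref{eq:t}, and let $N$ and $w$ be as in Lemma \ref{lem:break}. The elements $e_i$, $E_s$ and $w$ are convergent series in $\tau$. We evaluate them at a small real number $\tau_0$ at which $w$ does not vanish. Since $R$ is level and the values of $e(z)$ near $0$ span $R_1$, there is a product $P$ of $d-t-1$ such values for which $c=\int wP\ne0$. Define
$$
Q(a,a')=\int aa'E_{t-1}P \quad\text{for } a,a'\in R_1 .
$$
By \eqref{eq:cluster}, the element $E_{t-1}$ is a limit of scalar multiples of products of $t-1$ values of $e(z)$. Hence $Q$ has index at most one, by Lemma \ref{lem:index}.

On the other hand, by Lemma \ref{lem:break}, the Gram matrix of $e_{2t-2},e_{2t-1},e_{N-1},e_N$ with respect to $Q$ is
$$
\begin{pmatrix}
0&0&0&c\\
0&0&-Nc/t&*\\
0&-Nc/t&*&*\\
c&*&*&*
\end{pmatrix}.
$$
This matrix is invertible and has a zero diagonal block of size $2$. It therefore has two positive and two negative eigenvalues, which is a contradiction.
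\end{proof}

We turn to the forms
\begin{equation}\label{eq:detform}
f=\det\Big(\sum_{i=1}^n x_i\,\bu_i\bv_i^{\mathsf T}\Big) \quad\text{with } \bu_i,\bv_i\in K^d ,
\end{equation}
which we call \emph{rank one determinantal}. Forms of this shape are the ones used for multilinear detection in \cite{BP}; see also \cite{P}.

\begin{theorem}\label{thm:det}
Let $d\ge1$ and $n\ge d\,2^{d^2}$. The minimum of $\dim\Diff(f)$ over all totally multilinear forms of the shape \eqref{eq:detform} is $T(d)$.
\end{theorem}
\begin{proof}
Again only the lower bound is needed, and we may assume that $K$ is algebraically closed. Let $L$ be the span of the matrices $\bu_i\bv_i^{\mathsf T}$, and let $A$ be the apolar algebra of $f$. The assignment $\bu_i\bv_i^{\mathsf T}\mapsto y_i$ defines a linear map $\pi:L\to A_1$. The determinant is affine along every matrix of rank one, so $\pi$ sends such matrices to elements of square zero.

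The set of all $(\bu,\bv)\in K^{2d}$ with $\bu\bv^{\mathsf T}\in L$ is defined by at most $d^2$ quadrics. Hence one of its irreducible components $Y$ contains $(\bu_i,\bv_i)$ for $d$ different indices $i$. Since $f$ is totally multilinear, the corresponding $\bu_i$ span $K^d$, and so do the corresponding $\bv_i$. As in the proof of Proposition \ref{prop:reduction}, a smooth point of $Y$ and Lemma \ref{lem:arc} give series $\bu(z)$ and $\bv(z)$ such that $\bu(z)\bv(z)^{\mathsf T}\in L[[z]]$ and such that the coefficients of each of them span $K^d$. Put $e(z)=\pi\big(\bu(z)\bv(z)^{\mathsf T}\big)$. Then $e(z)^2=0$, and by the Cauchy--Binet formula,
$$
\int e(z_1)\cdots e(z_d)=\det\big(\bu(z_1),\dots,\bu(z_d)\big)\,\det\big(\bv(z_1),\dots,\bv(z_d)\big).
$$
Replace each $z_i$ by $\tau+z_i$, divide by $\Delta_d^2$, and set $z_1=\dots=z_d=0$. Up to a nonzero constant, the right hand side becomes the product of the Wronskians of $\bu(\tau)$ and $\bv(\tau)$, which is nonzero. Thus the coefficients of $e(z)$ generate a system of degree $d$ in $A$, and by \eqref{eq:cluster} we have $E_d\ne0$ in the generic system of its level quotient. Corollary \ref{cor:full} gives $\dim A\ge T(d)$.
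\end{proof}

\section{Connection with Waring rank}
\label{sec:waring}

The \emph{Waring rank} of a complex form of degree $d$ is the least $r$ such that the form is a sum of $r$ $d$-th powers of linear forms. Its \emph{border rank} is the least $r$ such that it is a limit of such sums. Pratt \cite{P} asked for the least Waring rank $A(n,d)$ of a totally multilinear form of degree $d$ in $n$ variables. He showed that
$$
2^{d-1}\le A(n,d)\le6.75^d ,
$$
and that upper bounds for $A(n,d)$ lead to algorithms that detect multilinear monomials by evaluation alone. Theorem \ref{thm:main} improves the lower bound as follows.

\begin{corollary}\label{cor:waring}
If $n\ge d\,2^{T(d)}$, then every complex totally multilinear form of degree $d$ in $n$ variables has border rank at least $0.685\cdot2.55^d/(d+1)$. In particular, this is a lower bound for $A(n,d)$.
\end{corollary}
\begin{proof}
For a sum of $r$ $d$-th powers, the derivatives of any given order span a space of dimension at most $r$. This condition is preserved under limits. Hence a form $f$ of border rank $r$ satisfies $\dim\Diff(f)\le(d+1)r$.
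\end{proof}

\begin{remark}
The number of variables required in Theorem \ref{thm:main} is doubly exponential in $d$. Some hypothesis on $n$ is necessary, since $B(d,d)=2^d$. Our results thus concern bounds that hold uniformly in $n$. They do not rule out bounds of the shape $2^d\,\mathrm{poly}(n)$ for $B(d,n)$ or $A(n,d)$.
\end{remark}

Figure \ref{fig:table} sets the general lower bounds of \cite{P, BP} beside those obtained here.

\begin{figure}[h]
\begin{tabular}{l|c|c}
Quantity (for large $n$) & Earlier lower bound & This paper \\ \hline
$B(d,n)$, any $d$ & $2^d$ & at least $0.685\cdot2.55^d$ \\
$B(d,n)$, $d\le13$ & $2^d$ & exactly $T(d)$ \\
$\min\dim\Diff(f)$, $f$ real stable & $2^d$ & exactly $T(d)$ \\
$\min\dim\Diff(f)$, $f$ as in \eqref{eq:detform} & $2^d$ & exactly $T(d)$ \\
$A(n,d)$ & $2^{d-1}$ & at least $0.685\cdot2.55^d/(d+1)$
\end{tabular}
\caption{Totally multilinear forms in characteristic zero}
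\label{fig:table}
\end{figure}

The table shows that no commutative algebra in characteristic zero whose dimension is independent of $n$ can do much better than the Hankel determinant at detecting multilinear monomials. By Corollary \ref{cor:full}, an algebra that does better at all must give rise to a generic system with $E_d=0$. A closer study of such systems would be needed to decide the question in Remark \ref{rem:fourteen}.

\end{document}
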